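\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sh}{sh}
\let\th\relax
\DeclareMathOperator{\th}{th}
\DeclareMathOperator{\Symm}{Symm}
\DeclareMathOperator{\diam}{diam}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\boeta}{\boldsymbol{\eta}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Con}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
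\newcommand{\jb}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title{Sharp criteria for quantum energy inequalities in integrable models at finite particle number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study quantum energy inequalities (QEIs) in integrable quantum field theories on states of bounded particle number. At one-particle level, we prove a condition on the two-particle form factor that is both necessary and sufficient. It requires neither parity covariance nor diagonality in mass, and it decides the borderline case. At every higher particle number, we identify the critical growth rate of the form factors. As a consequence, QEIs hold at each particle number in the sinh-Gordon and $O(3)$-nonlinear sigma models. In the sinh-Gordon model, the two-particle QEI excludes every polynomial modification of the canonical stress-energy tensor. We also show that the known state-independent QEI for constant scattering functions needs no additional hypotheses.
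\end{abstract}

\section{Introduction}

The Hamiltonian of a quantum field theory is bounded below, but its density $T^{00}$ is not. A quantum energy inequality (QEI) states that a lower bound is restored by averaging in time:
\begin{equation}\label{eq:qei}
 \jb{\Psi,T^{00}(g^2)\Psi}\geq -c_g\|\Psi\|^2,\qquad T^{00}(g^2):=\int dt\,g(t)^2\,T^{00}(t,0).
\end{equation}
Such bounds are known for free fields \cite{FE98}, for two-dimensional conformal theories \cite{FH05}, for the massive Ising model \cite{BCF13}, and for the sine-Gordon model with an adiabatic cutoff \cite{FC22}.

In integrable models, the matrix elements of $T^{00}$ are given by form factors, so \eqref{eq:qei} can be examined at each particle number separately. Bostelmann and Cadamuro \cite{BC16} did so for one-particle states in scalar models. Bostelmann, Cadamuro and Mandrysch \cite{BCM24} then treated several particle species and bound states. Their Theorem~5.1 concerns stress-energy tensors that are parity covariant and diagonal in mass. It gives a one-particle QEI if the matrix-valued form factor $\hat F(\zeta+i\pi)$ is asymptotically bounded by $ce^{|\Re\zeta|}$ in a strip, with $c<\frac14$. It excludes one if a fixed diagonal matrix element eventually exceeds $ce^{|\theta|}$ in modulus, with $c>\frac14$. The cases in between are not decided, and both parity violation and higher particle numbers are posed there as open problems. For two particles, Mandrysch \cite{Man24} obtained numerical results in the sinh-Gordon model.

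We have two main results. The first (Theorem~\ref{thm:one}) solves the one-particle problem for all stress-energy tensors, without either of the two assumptions. For tensors diagonal in mass, it says that a one-particle QEI holds \emph{if and only if}
\begin{equation}\label{eq:introcrit}
 \exists C\ \forall\theta\in\R:\quad \|\hat F(\theta+i\pi)\|\leq \tfrac14e^{|\theta|}+Ce^{|\theta|/2}.
\end{equation}
The second (Theorem~\ref{thm:many}) concerns states with at most $N$ particles, for arbitrary $N$. Let $d$ be the distance between the largest and the smallest rapidity. Then the critical growth rate for the form factors of the trace $T^\mu_\mu$ is $e^d$: a QEI forces them to be $O(e^{(1+\epsilon)d})$ in backscattering configurations, and a QEI holds if, with their poles removed, they are $O(e^{(1-\epsilon)d})$. In fact any integrable gain over $e^d$ suffices, which matters in asymptotically free models.

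We verify the sufficient condition for all $N$ in the sinh-Gordon and $O(3)$-nonlinear sigma models. It was suggested in \cite[Sec.~8]{BCM24} that QEIs at higher particle number might restrict the polynomial ambiguity of the stress-energy tensor. We prove that in the sinh-Gordon model, two particles remove it entirely. Lastly, we show that the two extra hypotheses in the state-independent QEI of \cite[Thm.~4.3]{BCM24} are always satisfied.

The one-particle proof is an elementary form of the sharp G\aa rding inequality for systems \cite{LN66}; the relation of such inequalities to QEIs was pointed out in \cite{EFV05}. The use of wave packets with opposite momenta, and the comparison with a manifestly positive form, go back to \cite{BC16}. At higher particle numbers, we use the continuity equation to control the kinematic poles, together with a smoothing estimate in the spirit of Kato \cite{Kat66}.

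Section~\ref{sec:prelim} fixes the setting and Section~\ref{sec:const} treats constant scattering functions. Sections~\ref{sec:one} and~\ref{sec:many} contain the main results, Section~\ref{sec:ex} the examples, and Section~\ref{sec:concl} the questions that remain open. The appendix proves a lemma on kinematic poles.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}

Our conventions follow \cite{BCM24}. We write $p(\theta;m)=m(\ch\theta,\sh\theta)$ and $q^\pm=q^0\pm q^1$, so that the Minkowski square is $q.q=q^+q^-$. Further, $\tilde f(\omega)=\int dt\,f(t)e^{i\omega t}$ and $\jb{x}=(1+x^2)^{1/2}$. The function $g$ is always real-valued and of Schwartz class. Constants $C$ may depend on the model, on $g$ and on the particle number. By $X\asymp Y$ we mean $C^{-1}Y\leq X\leq CY$.

We will use the standard interpolation inequality for supremum norms on an interval of length one,
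\begin{equation}\label{eq:interp}
 \|h^{(j)}\|_\infty\leq C_r\big(\delta^{-j}\|h\|_\infty+\delta^{r-j}\|h^{(r)}\|_\infty\big),\qquad 0<\delta\leq1,\quad 0<j<r.
\end{equation}
Suppose that $h=O(\Lambda^\beta)$ and $h^{(r)}=O(\Lambda^\alpha)$ for a large parameter $\Lambda$. Choosing $\delta=\Lambda^{-\epsilon/j}$ then gives $h^{(j)}=O(\Lambda^{\beta+\epsilon})$, provided that $r$ is large enough in terms of $\alpha,\beta,\epsilon,j$.

\subsection{State space and scattering function}

The particle types span a finite-dimensional Hilbert space $\K$. It carries an antiunitary involution $J$ and a mass operator $M>0$ commuting with $J$, with spectrum $\mathfrak M$ and spectral projections $E_m$. A vector $A\in\K^{\otimes2}$ corresponds to an operator $\hat A$ by $(u,\hat Av)=(u\otimes Jv,A)$, and $I_{\otimes2}$ is the vector corresponding to $\one$. The flip on $\K^{\otimes 2}$ is $\mathbb F$.

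The interaction is given by an S-function $S(\zeta)\in\mathcal B(\K^{\otimes2})$ in the sense of \cite[Sec.~2.2]{BCM24}. In particular, $S(\theta)^\dagger=S(\theta)^{-1}=S(-\theta)$ for real $\theta$, the Yang-Baxter equation and crossing symmetry hold, and
\begin{equation}\label{eq:smass}
 (E_m\otimes E_{m'})S(\zeta)=S(\zeta)(E_{m'}\otimes E_m).
\end{equation}
$S$ is \emph{regular} if it is analytic and bounded in a strip around $\R$. The $n$-particle space $\Hil_n\subset L^2(\R^n,\K^{\otimes n})$ consists of the \emph{S-symmetric} functions,
\begin{equation}\label{eq:ssym}
 \Psi_n(\dots,\theta_s,\theta_{s+1},\dots)=S(\theta_{s+1}-\theta_s)_{s,s+1}\Psi_n(\dots,\theta_{s+1},\theta_s,\dots),
\end{equation}
and $\Symm_S$ is the orthogonal projection onto it. We denote by $\D_N$ the space of vectors in $\bigoplus_{n\leq N}\Hil_n$ with smooth, compactly supported components.

\subsection{The stress-energy tensor at one-particle level}

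By \cite[Thm.~3.2]{BCM24}, any stress-energy tensor at one-particle level is determined by a meromorphic function $F:\mathbb C\to\K^{\otimes2}$. For $\varphi\in C_c^\infty(\R,\K)$ one has
\begin{equation}\label{eq:onepart}
\begin{aligned}
 \jb{\varphi,T^{00}(g^2)\varphi}&=\frac1{2\pi}\sum_{m,m'}\int d\theta\,d\eta\;\widetilde{g^2}(q^0)\,\big(\varphi(\theta),K_{mm'}(\theta,\eta)\varphi(\eta)\big),\\
 K_{mm'}(\theta,\eta)&=-mm'\frac{(q^1)^2}{q.q}\,E_m\hat F(\eta-\theta+i\pi)E_{m'},
\end{aligned}
\end{equation}
where $q=p(\theta;m)-p(\eta;m')$. The function $\hat F(\zeta+i\pi)$ is analytic near $\R$. For large $|\Re\zeta|$, it is analytic and exponentially bounded in $|\Im\zeta|<\pi$. Moreover,
\begin{equation}\label{eq:fprops}
 \hat F(\theta+i\pi)^\dagger=\hat F(-\theta+i\pi),\qquad \hat F(i\pi)=\one .
\end{equation}

For \eqref{eq:onepart} to be defined, $K_{mm'}$ must have no poles at real rapidities, and we regard this as part of the definition. For $m=m'$ it is automatic, since then $-(q^1)^2/q.q=\ch^2\frac{\theta+\eta}2$. For $m\neq m'$ it means that $E_m\hat F(\eta-\theta+i\pi)E_{m'}/q.q$ is continuous in $\eta-\theta$. The tensor is \emph{diagonal in mass} if $K_{mm'}=0$ for $m\neq m'$.

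\section{A state-independent QEI for all constant scattering functions}\label{sec:const}

Let $S$ be constant and $P_\pm=\frac12(\one\pm S)$. In \cite[Sec.~4]{BCM24}, the stress-energy tensor is taken to have only a two-particle form factor, with $F(\zeta)=(P_+-i\sh\frac\zeta2\,P_-)I_{\otimes2}$. Theorem~4.3 there assumes that $[S,\mathbb F]I_{\otimes2}=0$ and that both operators $\widehat{P_\pm I_{\otimes2}}$ are positive. It concludes, for compactly supported $g$ and on $\bigcup_N\D_N$, that
\begin{equation}\label{eq:constqei}
 T^{00}(g^2)\geq-\sum_\pm\tr\big(W_\pm(M)\,\widehat{P_\pm I_{\otimes2}}\big),
\end{equation}
where $W_\pm(m)=\frac{m^3}{4\pi^2}\int_1^\infty ds\,|\tilde g(ms)|^2\big(s\sqrt{s^2-1}\pm\log(s+\sqrt{s^2-1})\big)$.

\begin{thm}\label{thm:const}
Both assumptions hold for every constant S-function, and hence so does \eqref{eq:constqei}.
\end{thm}

The proof is an algebraic version of the Whitney trick from knot theory. Related facts on partial traces of Yang-Baxter operators can be found in \cite{LPW19,CL21}.

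\begin{proof}
Choose an orthonormal basis with $Je_a=e_a$, and put $I=I_{\otimes2}=\sum_ae_a\otimes e_a$ and $\Gamma=\widehat{SI}$. Crossing symmetry reads $S^{ab}_{cd}=S^{ca}_{db}$. Thus $\Gamma_{ab}=\sum_cS^{ab}_{cc}=\sum_cS^{ca}_{cb}$ is a partial trace of $S=S^\dagger$, and $\Gamma$ is self-adjoint.

With $S_1=S\otimes\one$ and $S_2=\one\otimes S$, crossing symmetry also says that $S_2(I\otimes v)=S_1(v\otimes I)$ for $v\in\K$. By the Yang-Baxter equation and $S^2=\one$,
\[
 S_1S_2S_1(I\otimes v)=S_2S_1S_2(I\otimes v)=v\otimes SI .
\]
Therefore
\[
 (SI\otimes w,v\otimes SI)=\big(S_2(I\otimes w),S_1(I\otimes v)\big)=(w\otimes I,I\otimes v)=(w,v).
\]
This means $\bar\Gamma\Gamma=\one$, where the bar conjugates the entries. It follows that $\tr\Gamma^{-2}=\tr\Gamma^2=\|SI\|^2=\dim\K$, so $\tr(\Gamma-\Gamma^{-1})^2=0$. Hence $\Gamma=\Gamma^{-1}=\bar\Gamma$ is a real symmetric involution. Consequently $\mathbb FSI=SI=S\mathbb FI$, and $\widehat{P_\pm I}=\frac12(\one\pm\Gamma)$ are orthogonal projections.
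\end{proof}

\section{A necessary and sufficient condition at one-particle level}\label{sec:one}

When several masses occur, the blocks of $\hat F$ must be compared at equal momentum transfer. For $Q>0$, define $\lambda_{mm'}(Q)>0$ by $2mm'\ch\lambda_{mm'}(Q)=Q^2+m^2+m'^2$, and set
\begin{equation}\label{eq:B}
 B(Q):=\sum_{m,m'}mm'\,E_m\hat F\big(\lambda_{mm'}(Q)+i\pi\big)E_{m'} .
\end{equation}
Up to a factor $2\pi$, this is the one-particle matrix element of $T^\mu_\mu$ at $q.q=-Q^2$.

\begin{thm}\label{thm:one}
For any stress-energy tensor at one-particle level, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item For every $g$, there is $c_g$ such that $\jb{\varphi,T^{00}(g^2)\varphi}\geq-c_g\|\varphi\|^2$ for all $\varphi\in C_c^\infty(\R,\K)$.
\item Such a bound holds for some $g\neq0$.
\item There is $C$ such that $\|B(Q)\|\leq\frac14Q^2+CQ$ for all $Q\geq1$.
\end{enumerate}
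\end{thm}

\begin{rem}
If the tensor is diagonal in mass, then $B(Q)$ has the blocks $m^2\hat F(\theta+i\pi)E_m$ with $Q=2m\sh\frac\theta2$. By \eqref{eq:fprops}, condition (iii) is then the same as \eqref{eq:introcrit}. Both parts of \cite[Thm.~5.1]{BCM24} are therefore special cases.
\end{rem}

For the proof we use the energy as the variable. Let $\omega_0=2\max\mathfrak M$. To $\varphi$ we assign $\psi=(\psi_+,\psi_-)\in L^2(\R,\K\oplus\K)$, vanishing below $\omega_0$, by
\[
 E_m\psi_\pm(\omega)=p^{-1/2}E_m\varphi(\pm\theta),\qquad \omega=m\ch\theta\geq\omega_0,\quad p=m\sh\theta>0 .
\]
Then $\|\psi\|\leq\|\varphi\|$. Since $K_{mm'}$ is polynomially bounded in the two energies, the kernel in \eqref{eq:onepart} is square-integrable on the set where one of them is below $\omega_0$. Hence
\begin{equation}\label{eq:energyrep}
 \jb{\varphi,T^{00}(g^2)\varphi}=\frac1{2\pi}\int d\omega\,d\omega'\,\widetilde{g^2}(\omega-\omega')\big(\psi(\omega),A(\omega,\omega')\psi(\omega')\big)+O(\|\varphi\|^2).
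\end{equation}
Here $A$ is the block matrix with $E_mA_{ss'}E_{m'}=(pp')^{-1/2}K_{mm'}(s\theta,s'\eta)$ for $s,s'=\pm$ and $\theta,\eta>0$. We compare it with
\begin{equation}\label{eq:a}
 a(\omega):=\begin{pmatrix}\omega\one&B(2\omega)^\dagger/\omega\\ B(2\omega)/\omega&\omega\one\end{pmatrix},\qquad\omega\geq\omega_0,
\end{equation}
whose lowest eigenvalue is $\omega-\|B(2\omega)\|/\omega$. Extend $a$ to a self-adjoint $C^2$ function on $\R$ with $a(\omega)=\jb\omega\one$ for $\omega\leq0$. Condition (iii) says precisely that $a$ is bounded below. We write $\bar\omega=\frac12(\omega+\omega')$ and $\Delta=\omega-\omega'$.

\begin{lem}\label{lem:symbol}
There is $\alpha$ such that for all $\omega,\omega'\geq\omega_0$,
\begin{equation}\label{eq:forward}
 \|A_{ss}(\omega,\omega')-\bar\omega\one\|\leq C\jb\Delta^\alpha,\qquad s=\pm .
\end{equation}
If $B(Q)=O(Q^\beta)$ with $\beta\geq2$, then also
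\begin{equation}\label{eq:backward}
 \|a''(\omega)\|\leq C\omega^{\beta-5/2},\qquad\|A(\omega,\omega')-a(\bar\omega)\|\leq C\jb\Delta^\alpha\big(1+\bar\omega^{\beta-5/2}\big).
\end{equation}
\end{lem}

\begin{proof}
By Cauchy's estimates, all derivatives of $x\mapsto B(e^x)$ are exponentially bounded as $x\to\infty$, with one common exponent. So \eqref{eq:interp} gives $B^{(j)}(Q)=O(Q^{\beta-j+1/2})$ for $j=1,2$. This proves the bound on $a''$.

Both $A$ and $a$ are polynomially bounded, so for the other estimates we may assume $|\Delta|\leq\bar\omega$. Then $p,p'\asymp\bar\omega$. With $\varepsilon=\jb\Delta^2/\bar\omega^2$, we have
\[
 p+p'=2\bar\omega(1+O(\varepsilon)),\qquad (pp')^{-1/2}=\bar\omega^{-1}(1+O(\varepsilon)),\qquad p-p'=O(\jb\Delta).
\]

Consider $A_{ss}$. For $m=m'$, the block equals
\[
 \tfrac12(pp')^{-1/2}(\omega\omega'+pp'+m^2)\,E_m\hat F\big(s(\eta-\theta)+i\pi\big)E_m ,
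\]
and $\eta-\theta=O(|\Delta|/\bar\omega)$. As $\hat F(i\pi)=\one$, this is $\bar\omega E_m+O(\jb\Delta^2)$. For $m\neq m'$, the difference $\eta-\theta$ is bounded, so the block is $O((p-p')^2/\bar\omega)$. This proves \eqref{eq:forward}.

In $A_{-+}$ we have $|q^1|=p+p'$ and $Q^2:=-q.q=(p+p')^2-\Delta^2$. The choice of $\omega_0$ ensures $p+p'\geq\sqrt3\,\bar\omega$, so $Q\asymp\bar\omega$ and $Q=2\bar\omega(1+O(\varepsilon))$. By the bounds on $B$ and $B'$,
\[
 E_mA_{-+}E_{m'}=\frac{(p+p')^2}{Q^2\sqrt{pp'}}E_mB(Q)E_{m'}=\frac{E_mB(2\bar\omega)E_{m'}}{\bar\omega}+O(\varepsilon\,\bar\omega^{\beta-1/2}).
\]
Finally, $A_{+-}(\omega,\omega')=A_{-+}(\omega',\omega)^\dagger$ by \eqref{eq:fprops}.
\end{proof}

Now put $G\varphi=\frac1{2\pi}\tilde g*\psi$, so that $\|G\varphi\|\leq\|g\|_\infty\|\varphi\|$.

\begin{lem}\label{lem:garding}
If $B(Q)=O(Q^2)$, then
\begin{equation}\label{eq:garding}
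 \jb{\varphi,T^{00}(g^2)\varphi}=\int d\nu\,\big(G\varphi(\nu),a(\nu)G\varphi(\nu)\big)+O(\|\varphi\|^2).
\end{equation}
\end{lem}

\begin{proof}
A kernel dominated by an integrable function of $\Delta$ defines a bounded form. By \eqref{eq:backward} with $\beta=2$, we may thus replace $A(\omega,\omega')$ by $a(\bar\omega)$ in \eqref{eq:energyrep}. The integral in \eqref{eq:garding}, as a form in $\psi$, has the kernel
\[
 \frac1{(2\pi)^2}\int ds\;\tilde g(\tfrac\Delta2-s)\,\tilde g(\tfrac\Delta2+s)\,a(\bar\omega+s).
\]
Since $a''$ is bounded, $a(\bar\omega+s)=a(\bar\omega)+sa'(\bar\omega)+O(s^2)$. The first term yields $\frac1{2\pi}\widetilde{g^2}(\Delta)a(\bar\omega)$. The second integrates to zero, being odd in $s$. The third is dominated by a rapidly decaying function of $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Lemma~\ref{lem:garding} shows that (iii) implies (i), and (i) trivially implies (ii).

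Assume (ii). We know that $B(Q)=O(Q^\beta)$ for some $\beta\geq2$. Fix a real, even, normalized $\chi\in C_c^\infty(\R)$. As $\tilde\chi$ is entire,
\begin{equation}\label{eq:kappa}
 \kappa:=\frac1{2\pi}\int d\omega\,d\omega'\,\widetilde{g^2}(\omega-\omega')\overline{\chi(\omega)}\chi(\omega')=\frac1{2\pi}\int dt\,g(t)^2|\tilde\chi(-t)|^2>0 .
\end{equation}
For large $\Lambda$, insert $\psi(\omega)=\chi(\omega-\Lambda)v$ into \eqref{eq:energyrep}, where $v$ is a unit eigenvector for the lowest eigenvalue of $a(\Lambda)$. On the support, Lemma~\ref{lem:symbol} gives
\[
 A(\omega,\omega')=a(\Lambda)+(\bar\omega-\Lambda)a'(\Lambda)+O(1+\Lambda^{\beta-5/2}).
\]
The linear term does not contribute: it changes sign under $(\omega,\omega')\mapsto(2\Lambda-\omega',2\Lambda-\omega)$, while the rest of the integrand is invariant. Therefore (ii) implies $\kappa\big(\Lambda-\|B(2\Lambda)\|/\Lambda\big)\geq-C(1+\Lambda^{\beta-5/2})$, that is,
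\begin{equation}\label{eq:boot}
 \|B(2\Lambda)\|\leq\Lambda^2+C\Lambda+C\Lambda^{\beta-3/2}.
\end{equation}
So $\beta$ can be replaced by $\max(2,\beta-\frac32)$. After finitely many repetitions we reach $\beta=2$, and then \eqref{eq:boot} gives (iii).
\end{proof}

We record a consequence for later use. If $\limsup_{Q\to\infty}\|B(Q)\|/Q^2<\frac14$, then $a(\nu)\geq c\jb\nu-C$ for some $c>0$. Lemma~\ref{lem:garding} then yields
\begin{equation}\label{eq:coercive}
 \jb{\varphi,T^{00}(g^2)\varphi}\geq c\,\E(\varphi)-C\|\varphi\|^2,\qquad\E(\varphi):=\|\varphi\|^2+\int d\nu\,\jb\nu\|G\varphi(\nu)\|^2 .
\end{equation}

\section{QEIs at higher particle numbers}\label{sec:many}

In this section $S$ is regular. On $\D_N$, the expansion of the energy density in Zamolodchikov-Faddeev operators \cite{BC15,BCM24} is a finite sum:
\begin{multline}\label{eq:expansion}
 \jb{\Psi,T^{00}(g^2)\Psi'}=\sum_{k,l,r}\frac{\sqrt{(k+r)!\,(l+r)!}}{k!\,l!\,r!}\int d^k\btheta\,d^l\boeta\,d^r\blambda\\
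 \times\Big(\Psi_{k+r}(\btheta,\blambda),\big(\widetilde{g^2}(q^0)F^{00}_{k,l}(\btheta+i0,\boeta-i0)\otimes\one\big)\Psi'_{l+r}(\boeta,\blambda)\Big).
\end{multline}
The kernel $F^{\mu\nu}_{k,l}(\btheta,\boeta):\K^{\otimes l}\to\K^{\otimes k}$ is the form factor $F^{\mu\nu}_{k+l}(\theta_1,\dots,\theta_k,\eta_l+i\pi,\dots,\eta_1+i\pi)$, read as an operator by means of $J$.

We work with its components in an eigenbasis of $M$. In each component, $\theta_i$ and $\eta_j$ carry definite masses $m_i$ and $m'_j$, and we set
\[
 q=\sum_ip(\theta_i;m_i)-\sum_jp(\eta_j;m_j'),\qquad D=\prod_{i,j:\,m_i=m'_j}\th(\theta_i-\eta_j).
\]
Write $\bzeta=(\btheta,\boeta)$, $n=k+l$ and $d=\max_s\Re\zeta_s-\min_s\Re\zeta_s$. A \emph{tube} is a set $\{\bzeta:|\Im\zeta_s|<\delta\text{ for all }s\}$ with $0<\delta\leq\frac12$. A \emph{weight} is a positive function $\rho$ of the differences of the $\Re\zeta_s$ such that $\log\rho$ is Lipschitz. We call it \emph{integrable} if its integral over $n-1$ independent differences is finite. An example is $e^{-\epsilon d}$.

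\begin{defn}\label{def:many}
A \emph{stress-energy tensor at $N$-particle level} is a family of kernels $F^{\mu\nu}_{k,l}$, $0\leq k,l\leq N$, meromorphic on a tube, with the following properties:
\begin{enumerate}[label=(F\arabic*)]
\item Each $F^{\mu\nu}_{k,l}$ is symmetric in $\mu,\nu$, covariant under boosts, and satisfies $q_\mu F^{\mu\nu}_{k,l}=0$. The kernel $F^{\mu\nu}_{1,1}$ is that of a stress-energy tensor at one-particle level.
\item $F^{\mu\nu}_{k,l}$ is S-symmetric in $\btheta$, and $F^{\mu\nu}_{k,l}(\btheta,\boeta)^\dagger=F^{\mu\nu}_{l,k}(\bar\boeta,\bar\btheta)$.
\item In each component, $DF^{\mu\nu}_{k,l}$ is analytic and exponentially bounded. It vanishes wherever two factors of $D$ with a common variable vanish.
\end{enumerate}
Its trace is denoted by $\Theta_{k,l}=F^{00}_{k,l}-F^{11}_{k,l}$.
\end{defn}

Condition (F3) is all that we need from the kinematic residue equation \cite{Smi92}: the poles at $\theta_i=\eta_j$ are simple, and their residues have no further poles involving $\theta_i$ or $\eta_j$. The boundary values in \eqref{eq:expansion} exist by Lemma~\ref{lem:poles} below. We make no assumption on the convergence of the full form factor series.

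\begin{thm}\label{thm:many}
Consider a stress-energy tensor at $N$-particle level.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $T^{00}(g^2)$ is bounded below on $\D_N$ for some $g\neq0$. Then for all $1\leq k,l\leq N$ and $\epsilon>0$, each component of the trace satisfies
\begin{equation}\label{eq:nec}
 |\Theta_{k,l}(\btheta,\boeta)|\leq C_\epsilon\,e^{(1+\epsilon)d}
\end{equation}
on the set of real arguments with all $\theta_i\geq1$, all $\eta_j\leq-1$, and $q^0=0$.
\item Suppose that $\limsup_{Q\to\infty}\|B(Q)\|/Q^2<\frac14$. Suppose also that for all $1\leq k,l\leq N$ with $k+l\geq3$, there is an integrable weight $\rho$ such that in each component,
\begin{equation}\label{eq:suff}
 |D\,\Theta_{k,l}|\leq e^{d}\rho\quad\text{on a tube}.
\end{equation}
Then $T^{00}(g^2)$ is bounded below on $\D_N$ for every $g$.
\end{enumerate}
\end{thm}

\begin{rem}
For $N=1$, growth at the critical rate is allowed if its coefficient is small. This is no longer so for $N=2$. By Theorem~\ref{thm:shg}, part (b) becomes false if one adds to $\rho$ a constant, however small.
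\end{rem}

\begin{rem}\label{rem:Ndep}
Under the hypotheses of (b), the lower bound cannot in general be independent of $N$. Take the free Bose field with $F(\theta+i\pi)=1+\nu(\ch\theta-1)$, $0<\nu<\frac12$, and no other form factors. For suitable $g$ there is a one-particle state $\varphi$ of negative averaged energy density \cite[Sec.~4]{BC16}, and the expectation value in $\varphi^{\otimes N}$ is $N$ times as large.
\end{rem}

Both parts rest on the next lemma, which is proved in Appendix~\ref{app:poles}. A \emph{contraction} $\Con$ is a set of pairs $(i,j)$ with $m_i=m_j'$ in which no $i$ and no $j$ occurs twice. The variables not occurring in $\Con$ are called \emph{free}. Put $\Pi_\Con=\prod_{(i,j)\in\Con}(\theta_i-\eta_j+i0)^{-1}$.

\begin{lem}\label{lem:poles}
Let $k,l\geq1$ and $k+l\geq3$. Suppose that a component satisfies \eqref{eq:suff} with some weight $\rho$, not necessarily integrable. Set $\Phi=-\Theta_{k,l}/q.q$. Then $F^{00}_{k,l}=(q^1)^2\Phi$, and $D\Phi$ is analytic and $O(\rho)$ on a tube. The boundary value of $\Phi$ has the form
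\begin{equation}\label{eq:poles}
 \Phi=\sum_\Con h_\Con\Pi_\Con ,
\end{equation}
where $h_\Con$ is smooth, $h_\Con$ and each of its derivatives is $O(\rho)$, and $|\theta_i-\eta_j|\leq1$ on the support of $h_\Con$ for all $(i,j)\in\Con$.
\end{lem}

The function $\Phi$ is the usual scalar form factor of the stress-energy tensor; see, e.g., \cite{BW07}. By (F3) and boost invariance of the trace, the lemma always applies with $\rho=Ce^{\alpha d}$ for some $\alpha$.

\subsection{The necessary condition}

We first show that a lower bound implies an \emph{upper} bound on states whose particles all move in the same direction. The Cauchy-Schwarz inequality then controls the matrix elements between right-movers and left-movers.

\begin{proof}[Proof of Theorem~\ref{thm:many}(a)]
After a time translation, we may assume $g(0)\neq0$. Fix a component and a point $(\btheta^0,\boeta^0)$ of the given set, and put $\Lambda=\sum_im_i\ch\theta_i^0$. Then $e^d\asymp\Lambda^2$, and by compactness we may take $\Lambda$ large. All constants below are independent of the point.

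\emph{Step 1: an upper bound.} Let $\Psi=\Symm_S\xi\in\Hil_k$, where $\xi$ is smooth, supported in the cube of side one centred at $\btheta^0$, and $\|\xi\|_{C^R}\leq1$. We claim that for $R$ large enough, depending on $\epsilon$,
\begin{equation}\label{eq:upper}
 \jb{\Psi,T^{00}(g^2)\Psi}\leq C\Lambda^{1+2\epsilon}.
\end{equation}
Regularity of $S$ gives $\|\Psi\|_{C^R}\leq C$. A spatial translation of $\Psi$ multiplies the kernels by $e^{iq^1x}$. Write the resulting expectation value as $u(x)+v'(x)$. Here $u$ is the contribution of $F_{1,1}$, and the real function $v$ arises from the higher terms on replacing $(q^1)^2e^{iq^1x}\Phi$ by $-iq^1e^{iq^1x}\Phi$. By \eqref{eq:energyrep} and \eqref{eq:forward}, $|u|\leq C\Lambda$. So the assumed lower bound gives
\begin{equation}\label{eq:vlower}
 v'(x)\geq-C\Lambda\quad\text{for all }x.
\end{equation}

Next, there is an exponent $\alpha$, independent of $r$ and $R$, such that for $r+N\leq R$,
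\begin{equation}\label{eq:vapriori}
 |v^{(r)}(x)|\leq C_r\Lambda^\alpha\quad(|x|\leq1),\qquad|v(x)|\leq C_r\Lambda^\alpha|x|^{N-r}\quad(|x|\geq1).
\end{equation}
To see this, insert \eqref{eq:poles}. Each $\Pi_\Con$ is a distribution of order at most $N$, uniformly on unit cubes, and the derivatives it requires cost a factor $C(\Lambda\jb x)^N$. On the support of $\Psi$ all rapidities are positive, so $q^-$ and its derivatives are bounded. As $q^1=q^0-q^-$, any power of $q^1$ is absorbed by the decay of $\widetilde{g^2}(q^0)$. This gives the first estimate.

For the second, note that $q^1\Pi_\Con$ is a sum of smooth multiples of distributions $\Pi_{\Con'}$ in which some $\theta_i$ is free. Indeed, only kernels with equally many $\theta$ and $\eta$ occur here. If no $\theta_i$ is free in $\Con$, then $q^1=\sum_{(i,j)\in\Con}m_i(\sh\theta_i-\sh\eta_j)$, and each summand cancels a pole. Now integrate by parts $r$ times in the free variable, using
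\[
 e^{iq^1x}=(ixm_i\ch\theta_i)^{-1}\partial_{\theta_i}e^{iq^1x}.
\]
No further powers of $\Lambda$ arise, because $(m_i\ch\theta_i)^{-1}\partial_{\theta_i}q^0=\th\theta_i$. This proves \eqref{eq:vapriori}.

For large $r$ we obtain $|v(\pm\Lambda^\epsilon)|\leq C$. Integrating \eqref{eq:vlower} from $-\Lambda^\epsilon$ to $x$, and from $x$ to $\Lambda^\epsilon$, gives $|v(x)|\leq C\Lambda^{1+\epsilon}$ for $|x|\leq1$. Then \eqref{eq:interp} and \eqref{eq:vapriori} yield $|v'(0)|\leq C\Lambda^{1+2\epsilon}$, which proves \eqref{eq:upper}. The same bound holds for $\Psi'=\Symm_S\xi'\in\Hil_l$ with $\xi'$ supported around $\boeta^0$; there one uses $q^1=q^+-q^0$.

\emph{Step 2: off-diagonal matrix elements.} The vectors $\Psi$ and $\Psi'$ are orthogonal. The Cauchy-Schwarz inequality for the positive form $T^{00}(g^2)+c_g$ therefore gives
\[
 |\jb{\Psi,T^{00}(g^2)\Psi'}|\leq C\Lambda^{1+2\epsilon}\|\xi\|_{C^R}\|\xi'\|_{C^R}.
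\]
As the rapidities in $\Psi$ and $\Psi'$ have opposite signs, only the term of \eqref{eq:expansion} without variables $\blambda$ contributes. By (F2), the projections $\Symm_S$ can be omitted in it. Expanding in a Fourier series, we conclude that for some $R'$,
\begin{equation}\label{eq:weak}
 \Big|\int d^n\bzeta\;h(\bzeta)\,\widetilde{g^2}(q^0)\,F^{00}_{k,l}(\bzeta)\Big|\leq C\Lambda^{1+2\epsilon}\|h\|_{C^{R'}}
\end{equation}
for all smooth $h$ supported in the cube of side $\frac12$ centred at $(\btheta^0,\boeta^0)$.

\emph{Step 3: the pointwise bound.} On this cube, $q^+\asymp\Lambda$ and $-q^-\asymp\Lambda$. Write $q^\pm=\pm Qe^{\pm\lambda}$, so that $q^0=Q\sh\lambda$ and $F^{00}_{k,l}=\ch^2\!\lambda\;\Theta_{k,l}$. We use as coordinates $\lambda$ and the differences $y_s=\zeta_s-\zeta_n$, $s<n$. The Jacobian is one, and the derivatives of $\lambda$ and $Q/\Lambda$ are bounded independently of $\Lambda$. Our point has coordinates $(0,\mathbf y^0)$. By boost invariance, $Q$ and $\Theta_{k,l}$ depend only on $\mathbf y$.

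In \eqref{eq:weak} take $h=Q\,h_0(\sh\lambda)\,h_1(\mathbf y)/(\Lambda\ch\lambda)$. Here $h_0$ is a fixed function of small support that equals one near zero, and $h_1$ is supported in a small fixed ball around $\mathbf y^0$. The $\lambda$-integral produces the factor $\Lambda^{-1}\int ds\,h_0(s/Q)\widetilde{g^2}(s)$. This equals $2\pi g(0)^2/\Lambda$ up to an error smaller than any power of $\Lambda$. Hence
\[
 \Big|\int d\mathbf y\,h_1(\mathbf y)\,\Theta_{k,l}(\mathbf y)\Big|\leq C\Lambda^{2+2\epsilon}\|h_1\|_{C^{R'}} .
\]
Finally, let $h_1$ be a mollifier centred at $\mathbf y^0$, of width $\delta=\Lambda^{-\epsilon/(R'+n)}$, whose moments of orders $1,\dots,r-1$ vanish. Then $\|h_1\|_{C^{R'}}\leq C\Lambda^\epsilon$. By (F3) and Cauchy's estimates, all derivatives of $\Theta_{k,l}$ on the cube are $O(\Lambda^\alpha)$ with a common $\alpha$. So the integral equals $\Theta_{k,l}(\mathbf y^0)+O(\delta^r\Lambda^\alpha)$. For large $r$ we find $|\Theta_{k,l}(\mathbf y^0)|\leq C\Lambda^{2+3\epsilon}$. Since $\epsilon$ was arbitrary, \eqref{eq:nec} follows.
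\end{proof}

\subsection{The sufficient condition}

We will show that the higher terms of \eqref{eq:expansion} are arbitrarily small relative to the positive form $\E$ in \eqref{eq:coercive}. For $\Psi\in\D_N$, let $\E(\Psi)=\sum_{r\geq0}\int d^r\blambda\;\E(\Psi_{r+1}(\cdot,\blambda))$, where $M$ acts on the first tensor factor.

\begin{lem}\label{lem:smooth}
Let $V$ be a $C^1$ function on $\R$ whose values are operators from $\K^{\otimes(r+1)}$ to a Hilbert space, with $\|V(\theta)\|,\|V'(\theta)\|\leq\ch\theta$. Then for $\varphi\in C_c^\infty(\R,\K^{\otimes(r+1)})$, and with $C$ independent of $V$,
\[
 \int dt\,g(t)^2\,\Big\|\int d\theta\,V(\theta)e^{-itM\ch\theta}\varphi(\theta)\Big\|^2\leq C\,\E(\varphi).
\]
\end{lem}

\begin{proof}
Energies below $\omega_0$ contribute $O(\|\varphi\|^2)$. The rest of the inner integral is $\int d\omega\,e^{-i\omega t}Z(\omega)\psi(\omega)$, where $Z=\sum_mp^{-1/2}\big(V(\theta)E_m,V(-\theta)E_m\big)$. Extended as a constant below $\omega_0$, this function is Lipschitz, and $\|Z(\omega)\|\leq C\jb\omega^{1/2}$. By Plancherel's theorem, it remains to estimate the $L^2$ norm of $\tilde g*(Z\psi)$. We have
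\[
 \big\|\tilde g*(Z\psi)(\nu)-2\pi Z(\nu)G\varphi(\nu)\big\|\leq C\int d\omega\,|\nu-\omega|\,|\tilde g(\nu-\omega)|\,\|\psi(\omega)\|,
\]
and the claim follows from Young's inequality.
\end{proof}

Fix a real $\chi_1\in C_c^\infty(-2,2)$ equal to one on $[-1,1]$, and put $u_p(\theta)=e^{ip\theta}\chi_1(\theta)$ for $p\in\Z$. For $z\in\Z$ define
\begin{align*}
 n_z^2&=\sum_{1\leq s\leq r\leq N}\big\|1_{\{|\theta_s-z|\leq2\}}\Psi_r\big\|^2,\\
 L_{z,p}(t)^2&=\sum_{1\leq s\leq r\leq N}\Big\|\int d\theta_s\,u_p(\theta_s-z)e^{-itM_s\ch\theta_s}\Psi_r\Big\|^2,\\
 e_z^2&=n_z^2+\ch^2\!z\,\sum_p\jb p^{-4}\int dt\,g(t)^2L_{z,p}(t)^2,
\end{align*}
where $M_s$ acts on the $s$-th tensor factor.

\begin{lem}\label{lem:ez}
We have $\sum_zn_z^2\leq C\|\Psi\|^2$, $\;e_z\leq C\ch z\,\|\Psi\|$, and $\sum_ze_z^2\leq C\,\E(\Psi)$.
\end{lem}

\begin{proof}
The first two bounds are immediate. By \eqref{eq:ssym}, $\Psi_r(\btheta)=U(\btheta)\Psi_r(\theta_s,\blambda)$, where $\blambda$ lists the other variables and $U$ is a product of S-functions. Thus $U$ is unitary, $\partial_{\theta_s}U$ is bounded, and $M_sU=UM_1$ by \eqref{eq:smass}. For fixed $\blambda$ and $p$, apply Lemma~\ref{lem:smooth} to the $\ell^2$-valued family $\big(\ch z\;u_p(\theta_s-z)\,U\big)_{z\in\Z}$. This family and its derivative have norm at most $C\jb p\ch\theta_s$. Integration over $\blambda$ gives $\sum_z\ch^2\!z\int dt\,g^2L_{z,p}^2\leq C\jb p^2\E(\Psi)$, and we sum over $p$.
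\end{proof}

Fix $k,l\geq1$, $r$ and a component in \eqref{eq:expansion}. Let $X_t[h,\Con]$ be the corresponding integral, with $\Psi'=\Psi$ and with the kernel $\widetilde{g^2}(q^0)F^{00}_{k,l}$ replaced by $e^{iq^0t}h\,\Pi_\Con$.

\begin{lem}\label{lem:cube}
Let $\mathbf z=(z_1,\dots,z_k,z_1',\dots,z_l')\in\Z^n$, and let $h$ be smooth and supported in $\mathbf z+[-1,1]^n$, with $\|h\|_{C^{4n}}\leq1$. Then for any $i,j$,
\begin{align}
 |X_t[h,\Con]|&\leq C\,n_{z_i}n_{z'_j},\label{eq:cube0}\\
 \ch z_i\int dt\,|gg'|\,|X_t[h,\Con]|&\leq C\,e_{z_i}e_{z_j'}&&\text{if $\theta_i$ is free},\label{eq:cube1}\\
 \ch z_i\ch z'_j\int dt\,g^2\,|X_t[h,\Con]|&\leq C\,e_{z_i}e_{z_j'}&&\text{if $\theta_i$ and $\eta_j$ are free}.\label{eq:cube2}
\end{align}
If $\eta_j$ is free, \eqref{eq:cube1} holds with $\ch z_j'$ in place of $\ch z_i$.
\end{lem}

\begin{proof}
Fourier expansion writes $h$ as a sum of products of translates of $u_{p_1},\dots,u_{p_n}$, with coefficients $O(\prod_s\jb{p_s}^{-4})$. For one such product, the kernel defines a tensor product of operators, up to a permutation of the variables. A pair in $\Con$ contributes convolution with $(\theta+i0)^{-1}$, which is bounded on $L^2(\R)$, between two bounded multipliers. A free variable contributes a vector or a functional of bounded norm. All these bounds are uniform in $t$, $\mathbf z$ and the $p_s$.

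So the integral is bounded by a constant times one factor for each side. On the left we may use $n_{z_i}$. If $\theta_i$ is free, we may integrate over it first and use $L_{z_i,-p_i}(t)$ instead. The right side is treated likewise. By definition, $\ch z\,\|gL_{z,p}\|_2\leq\jb p^2e_z$ and $n_z\leq e_z$. The Cauchy-Schwarz inequality in $t$ and summation over the $p_s$ complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}(b)]
If $k=0$ or $l=0$, the kernel $\widetilde{g^2}(q^0)F^{00}_{k,l}$ is square-integrable, so these terms are bounded. By \eqref{eq:coercive}, the terms with $k=l=1$ add up to at least $c\,\E(\Psi)-C\|\Psi\|^2$. By Lemma~\ref{lem:poles}, the rest is a finite sum of integrals $X$ with kernels $\widetilde{g^2}(q^0)(q^1)^2h_\Con\Pi_\Con$. It suffices to show for each of them that
\begin{equation}\label{eq:relbound}
 \forall\epsilon>0\ \exists C_\epsilon:\quad|X|\leq\epsilon\,\E(\Psi)+C_\epsilon\|\Psi\|^2 .
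\end{equation}

We rewrite $(q^1)^2$ so that each side of the kernel carries at most one large energy. Put
\[
 v=\frac{\sum_{j\text{ free}}m'_je^{\eta_j}}{\sum_{j\text{ free}}m'_j\ch\eta_j},\qquad v'=\frac{\sum_{i\text{ free}}m_ie^{-\theta_i}}{\sum_{i\text{ free}}m_i\ch\theta_i},
\]
a quotient of empty sums being zero. Let $w_i=\ch\theta_i$ and $w_j'=\ch\eta_j$ for free variables. For $(i,j)\in\Con$, let $w_i=(\theta_i-\eta_j)\ch\theta_i$ and $w_j'=(\theta_i-\eta_j)\ch\eta_j$. The terms belonging to the free $\eta_j$ cancel in $q^+-vq^0$, so that $q^+=vq^0+\sum_ic_iw_i$ with
\[
 c_i=m_i\Big(\frac{e^{\theta_i}}{\ch\theta_i}-v\Big)\ \text{ if $\theta_i$ is free},\qquad
 c_i=m_i\frac{e^{\theta_i}-e^{\eta_j}-v(\ch\theta_i-\ch\eta_j)}{(\theta_i-\eta_j)\ch\theta_i}\ \text{ if }(i,j)\in\Con .
\]
On the support of $h_\Con$, the functions $v$ and $c_i$ and all their derivatives are $O(\sigma_+)$, where $\sigma_+=\min(1,e^{2\max_s\zeta_s})$. In the same way, $q^-=v'q^0+\sum_jc_j'w_j'$, with coefficients that are $O(\sigma_-)$ for $\sigma_-=\min(1,e^{-2\min_s\zeta_s})$. Since $(q^1)^2=(q^0)^2-q^+q^-$,
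\begin{equation}\label{eq:split}
 (q^1)^2=(1-vv')(q^0)^2-q^0\sum_iv'c_iw_i-q^0\sum_jvc_j'w_j'-\sum_{i,j}c_ic_j'w_iw_j' .
\end{equation}
The coefficients in the three sums are $O(\sigma)$, where $\sigma=\sigma_+\sigma_-$. Multiplication by $w_i$ cancels the pole involving $\theta_i$, if there is one, and so makes $\theta_i$ free at the price of a factor $\ch\theta_i$. The same holds for $w_j'$. Powers of $q^0$ become time derivatives of $g^2$.

Now insert a smooth partition of unity, formed by integer translates and subordinate to the cubes $\mathbf z+[-1,1]^n$. Apply \eqref{eq:cube0} to the first term of \eqref{eq:split}, \eqref{eq:cube1} to the next two, and \eqref{eq:cube2} to the last. Denoting all entries of $\mathbf z$ by $z_1,\dots,z_n$, we obtain
\[
 |X|\leq C\sum_{\mathbf z\in\Z^n}\rho(\mathbf z)\sum_{s=1}^n\big(n_{z_s}^2+\sigma(\mathbf z)e_{z_s}^2\big).
\]
As $\rho$ is an integrable weight, $\sum_{\mathbf z:\,z_s=z}\rho(\mathbf z)$ is finite and independent of $z$. Hence
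\[
 |X|\leq C\|\Psi\|^2+C\sum_z\gamma_ze_z^2,\qquad\gamma_z:=\sum_s\sum_{\mathbf z:\,z_s=z}\rho(\mathbf z)\sigma(\mathbf z).
\]
We have $\sigma\leq1$, and $\sigma\to0$ when all rapidities are shifted together to $+\infty$ or to $-\infty$. By dominated convergence, $\gamma_z\to0$ as $|z|\to\infty$. Using the third bound of Lemma~\ref{lem:ez} for large $|z|$, and the second for the finitely many other $z$, we arrive at \eqref{eq:relbound}.
\end{proof}

\section{QEIs in examples}\label{sec:ex}

We begin with two one-particle cases that \cite[Sec.~7]{BCM24} leaves undecided.

In the Federbush model, the stress-energy tensors without poles that are diagonal in mass are parametrized there by four real polynomials $q_j^{\rm s},q_j^{\rm as}$, $j=1,2$, with $q_j^{\rm s}(-1)=1$. Parity covariance means $q_j^{\rm as}=0$. The matrix $\hat F(\theta+i\pi)$ is diagonal, and its entries have squared modulus
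\[
 \ch^2\tfrac\theta2\;q_j^{\rm s}(-\ch\theta)^2+\sh^2\tfrac\theta2\;q_j^{\rm as}(-\ch\theta)^2 .
\]
By \eqref{eq:introcrit}, a one-particle QEI holds if and only if all four polynomials are constant. So it allows a two-parameter family of parity-violating tensors.

The second case is the borderline in scalar models. For $0<\Re b<1$, let $F_{b,\min}$ be the minimal solution for $S(\zeta;b)=\frac{\sh\zeta-i\sin\pi b}{\sh\zeta+i\sin\pi b}$. It is given by \cite{FMS93}
\begin{equation}\label{eq:fmin}
 \log F_{b,\min}(\theta+i\pi)=\int_0^\infty dt\,\frac{4\sh\frac{bt}2\,\sh\frac{(1-b)t}2\,\sh\frac t2}{t\sh^2t}\Big(1-\cos\frac{\theta t}\pi\Big).
\end{equation}

\begin{cor}\label{cor:border}
Let $\K=\mathbb C$, and let $F$ be a rational function of $e^{\zeta/2}$ times a finite product of factors $F_{b,\min}^{\pm1}$. Put $c=\lim_{\theta\to\infty}e^{-\theta}|F(\theta+i\pi)|\in[0,\infty]$. Then a one-particle QEI holds if and only if $c\leq\frac14$.
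\end{cor}

\begin{proof}
The fraction in \eqref{eq:fmin} is even, analytic for $|\Im t|<\pi$, and exponentially decaying. Shifting the contour of its Fourier transform to $\Im t=\frac\pi2$ gives $F_{b,\min}(\theta+i\pi)=F_b^\infty(1+O(e^{-\theta/2}))$ with $F_b^\infty\neq0$. Hence $|F(\theta+i\pi)|=c'e^{j\theta/2}(1+O(e^{-\theta/2}))$ for some $j\in\Z$ and $c'>0$. Now apply \eqref{eq:introcrit}.
\end{proof}

This covers the generalized sinh-Gordon and Bullough-Dodd models of \cite{BCM24}, the latter because $S(\zeta;-\frac23)=S(\zeta;\frac23)^{-1}$.

\subsection{Sinh-Gordon model}

Let $\K=\mathbb C$, $M=m$ and $S=S(\cdot;b)$ with $0<b<1$, and drop the index $b$. The function $F_{\min}$ vanishes at zero and is bounded for $0\leq\Im\zeta\leq2\pi$ \cite[Sec.~7]{BCM24}. By $F_{\min}(\zeta)=S(\zeta)F_{\min}(-\zeta)$, it is analytic and bounded on a strip $-\delta<\Im\zeta<2\pi$. By Vitali's theorem, it tends to $F^\infty$ there as $|\Re\zeta|\to\infty$, locally uniformly in $\Im\zeta$.

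We recall the form factors of the canonical stress-energy tensor from \cite{FMS93,KM93}. Those of the trace vanish for odd $n$, and for even $n\geq2$ they are
\begin{equation}\label{eq:shgff}
 \Theta_n(\bzeta)=H_n\,Q_n\prod_{i<j}\frac{F_{\min}(\zeta_j-\zeta_i)}{x_i+x_j},\qquad Q_n=\det\big([i-j+1]\,\sigma_{2i-j}\big)_{i,j=1}^{n-1}.
\end{equation}
Here $x_i=e^{\zeta_i}$, the $\sigma_j$ are the elementary symmetric polynomials in the $x_i$, and $[j]=\sin(j\pi b)/\sin(\pi b)$. The $H_n$ are nonzero real constants. One has $Q_4=\sigma_1\sigma_2\sigma_3$. For $n\geq4$, $Q_n$ is divisible by $\sigma_1\sigma_{n-1}=\sigma_n\,q.q/m^2$.

For a real polynomial $P$ with $P(0)=1$, let $T_P^{\mu\nu}=P(-\Box/m^2)T^{\mu\nu}$. Its form factors are $(g^{\mu\nu}-q^\mu q^\nu/q.q)\,P(q.q/m^2)\,\Theta_n$. They satisfy Definition~\ref{def:many}; the vanishing condition in (F3) follows from $F_{\min}(0)=0$. At one-particle level, these tensors exhaust the freedom of choice found in \cite{BC16}.

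\begin{thm}[QEI for the sinh-Gordon model]\label{thm:shg}
Let $g\neq0$.
\begin{enumerate}[label=(\alph*)]
\item $T_P^{00}(g^2)$ is bounded below on one-particle states if and only if $P(x)=1+\nu x$ with $|\nu|\leq1/(4F^\infty)$.
\item For any $N\geq2$, it is bounded below on $\D_N$ if and only if $P\equiv1$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $F(\theta+i\pi)=P(2-2\ch\theta)F_{\min}(\theta+i\pi)$, so (a) follows from Corollary~\ref{cor:border}.

\emph{Sufficiency in (b).} Order the variables by decreasing modulus, and put $\ell(j)=\log|x_1\cdots x_j|$. Then $\ell$ is concave on $\{0,\dots,n\}$ and $|\sigma_j|\leq Ce^{\ell(j)}$. For a permutation $\tau$ contributing to the determinant, concavity gives $\ell(2i-\tau(i))+\ell(\tau(i))\leq2\ell(i)$. Summing over $i$, we find
\[
 |Q_n|\leq C\exp\sum_{i=1}^{n-1}\ell(i)=C\prod_{i<j}\max(|x_i|,|x_j|).
\]
Hence for $P\equiv1$, each $D\Theta_{k,l}$ is bounded on a tube, and $B$ is bounded. Theorem~\ref{thm:many}(b) applies with $\rho=Ce^{-d}$.

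\emph{Necessity in (b).} By (a), it suffices to assume a lower bound on $\D_2$ for $P(x)=1+\nu x$, $\nu\neq0$, and to derive a contradiction. The kernel of $T_P^{00}$ with $k=l=2$ is $(q^1)^2\Phi_P$, where $\Phi_P=\Phi-\nu m^{-2}\Theta_{2,2}$ in terms of the canonical $\Phi$ and $\Theta_{2,2}$. Lemma~\ref{lem:poles} gives $D\Phi=O(e^{-d})$, and it applies to $\Phi_P$ with constant $\rho$.

As $x_1\to\infty$ and $x_4\to0$, we have $\sigma_1\sigma_2\sigma_3/\prod_{i<j}(x_i+x_j)\to1$. Therefore, as $\theta_1\to\infty$ and $\eta_1\to-\infty$,
\begin{equation}\label{eq:cluster}
 \Phi_P\to c_1F_{\min}(\eta_2-\theta_2+i\pi),\qquad c_1=-\nu m^{-2}H_4(F^\infty)^5\neq0 .
\end{equation}
After multiplication by $\th(\theta_2-\eta_2)$, the convergence is locally uniform for $(\theta_2,\eta_2)$ in a tube. So it also holds for the boundary values.

Fix normalized $\chi,\xi\in C_c^\infty(\R)$. Let $\varphi^\pm$ be the one-particle vectors with $\psi_\pm(\omega)=\chi(\omega-\Lambda)$ and $\psi_\mp=0$. Put $\Psi^\pm=\sqrt2\,\Symm_S(\varphi^\pm\otimes\xi)$. For large $\Lambda$, the supports of $\varphi^+$, $\varphi^-$ and $\xi$ are disjoint, so the $\Psi^\pm$ are orthonormal. Write $T=T_P^{00}(g^2)$. With $\kappa$ as in \eqref{eq:kappa}, we claim that as $\Lambda\to\infty$,
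\begin{equation}\label{eq:diag}
 \jb{\varphi^\pm,T\varphi^\pm}=\kappa\Lambda+O(1),\qquad\jb{\Psi^\pm,T\Psi^\pm}=\kappa\Lambda+O(1).
\end{equation}
The first relation follows from \eqref{eq:forward}. In the second, the term with $k=l=1$ gives $\jb{\varphi^\pm,T\varphi^\pm}$ plus a bounded contribution from the fixed support of $\xi$. The term with $k=l=2$ involves a bounded number of cubes. On them $q^1=\pm(q^0-q^\mp)$, and $q^\mp$ is bounded with all its derivatives. So this term is $O(1)$ by \eqref{eq:cube0}.

By the assumed lower bound, \eqref{eq:diag} and the Cauchy-Schwarz inequality, both $\jb{\varphi^+,T\varphi^-}$ and $\jb{\Psi^+,T\Psi^-}$ have modulus at most $\kappa\Lambda+O(1)$. By \eqref{eq:expansion} and S-symmetry, their difference is
\[
 \int d^2\btheta\,d^2\boeta\;\overline{\varphi^+(\theta_1)\xi(\theta_2)}\;\widetilde{g^2}(q^0)(q^1)^2\Phi_P\;\varphi^-(\eta_1)\xi(\eta_2).
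\]
Here $q^1=2\Lambda+O(1)$. Change to energy variables in $\theta_1$ and $\eta_1$, divide by $\Lambda$, and let $\Lambda\to\infty$. By \eqref{eq:cluster},
\[
 4|c_1|\,\Big|\int dt\,g(t)^2|\tilde\chi(-t)|^2\,Y(t)\Big|\leq2\kappa=\frac1\pi\int dt\,g(t)^2|\tilde\chi(-t)|^2,
\]
where
\[
 Y(t)=\int d\theta\,d\eta\;\overline{\xi_t(\theta)}F_{\min}(\eta-\theta+i\pi)\xi_t(\eta),\qquad\xi_t(\theta)=e^{-itm\ch\theta}\xi(\theta).
\]
Now let $|\tilde\chi(-t)|^2$ concentrate at a point $t_0$ with $g(t_0)\neq0$. This gives $|Y(t_0)|\leq1/(4\pi|c_1|)$ for every normalized $\xi$. But $F_{\min}(\theta+i\pi)\geq1$ by \eqref{eq:fmin}. If $\xi_{t_0}\geq0$, then $Y(t_0)\geq\|\xi\|_1^2$, which can be arbitrarily large. This is the desired contradiction.
\end{proof}

\begin{rem}
The computations in \cite{Man24} suggested that a smaller interval of values $\nu$ survives at two-particle level. By the theorem, only $\nu=0$ does. The states used above need a spread in rapidity of order $1/|\nu|$. For small $\nu$, they lie beyond any fixed rapidity cutoff.
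\end{rem}

\subsection{$O(3)$-nonlinear sigma model}

Here $\K=\mathbb C^3$, $M=m\one$ and $S=R\,\mathbb F$, where, with $\mathbb K=|I_{\otimes2})(I_{\otimes2}|$,
\begin{equation}\label{eq:R}
\begin{aligned}
 R(\theta)&=\frac{\theta(\theta-i\pi)\one-2\pi i(\theta-i\pi)\mathbb F+2\pi i\theta\,\mathbb K}{(\theta+i\pi)(\theta-2\pi i)}\\
 &=\one-\frac{2\pi i}\theta(\mathbb F-\mathbb K)+O(\theta^{-2}).
\end{aligned}
\end{equation}
We recall the form factors of the stress-energy tensor from \cite{Smi92,BH94,BN97}; see also \cite{BW07}. They vanish for odd $n$. For even $n\geq2$, they equal $(g^{\mu\nu}q.q-q^\mu q^\nu)f_n$, up to normalization and a reversal of the order of the arguments. Here $f_n$ takes values in the $O(3)$-invariant tensors, and
\begin{equation}\label{eq:o3ff}
 f_n(\bzeta)=G_n(\bzeta)\prod_{i<j}\phi(\zeta_i-\zeta_j),\qquad\phi(\zeta)=\frac{\zeta-i\pi}{\zeta(2\pi i-\zeta)}\th^2\frac\zeta2 .
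\end{equation}
The function $G_2$ is a multiple of $I_{\otimes2}/(\zeta_1-\zeta_2-i\pi)$. For $n\geq4$, $G_n$ is a polynomial of degree at most $n-3$ in each variable.

The $f_n$ solve the form factor equations. In particular, they are S-symmetric, and for $n\geq4$,
\begin{equation}\label{eq:res}
 \operatorname*{res}_{\zeta_1=\theta_2+i\pi}f_n(\zeta_1,\theta_2,\dots,\theta_n)=\mathrm{const}\cdot(\one-\mathcal T)\big(\one\otimes f_{n-2}(\theta_3,\dots,\theta_n)\big).
\end{equation}
The first two tensor indices are read here as those of a matrix on an auxiliary copy of $\K$, labelled $0$. The operator $\mathcal T$ is an ordered product of the $R_{0s}(\theta_2-\theta_s)$, $s=3,\dots,n$.

In this model the trace grows like $e^d$ up to powers of the rapidities, so we need the full strength of \eqref{eq:suff}. For a nonempty finite set $X\subset\R$, put
\[
 w(x;X)=\max_{y,y'\in X}\frac{\jb{y-y'}}{\jb{x-y}\jb{x-y'}} .
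\]
Define weights recursively by $\rho_1=1$ and $\rho_n(\btheta)=\sum_jw\big(\theta_j;\{\theta_i\}_{i\neq j}\big)\,\rho_{n-1}\big((\theta_i)_{i\neq j}\big)$.

\begin{lem}\label{lem:o3}
The weights $\rho_n$ are integrable. For even $n\geq4$, and uniformly for bounded imaginary parts,
\begin{equation}\label{eq:Gbound}
 \|G_n(\bzeta)\|\leq C\rho_n(\Re\bzeta)\prod_{i<j}\jb{\Re(\zeta_i-\zeta_j)} .
\end{equation}
\end{lem}

The proof makes quantitative the interpolation by which $G_n$ is computed in \cite{BH94,BN97}. The expansion of the residue equation at large rapidities also appears in the study of form factor clustering \cite{BW07}.

\begin{proof}
With $\delta=\jb{\operatorname{dist}(x,X)}$, we have $w(x;X)\leq\min\big(2/\delta,\jb{\diam X}/\delta^2\big)$. For $j\geq0$ this gives
\[
 \int dx\;w(x;X)\log^j\!\big(2+\diam(X\cup\{x\})\big)\leq C\log^{j+1}(2+\diam X),
\]
with $C$ depending only on $j$ and $|X|$. Each term of $\rho_n$ is a product of $n-1$ factors $w$. Integrating over their first arguments successively proves integrability.

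Call $\btheta\in\R^n$ \emph{separated} if all differences $\theta_{ij}=\theta_i-\theta_j$, $i\neq j$, have modulus at least one. We show by induction that $\|f_n(\btheta)\|\leq C\rho_n(\btheta)$ at separated points. Note that $|\phi(\theta)|\asymp|\phi(\theta+i\pi)|\asymp\jb\theta^{-1}$ for $|\theta|\geq1$. In particular, the claim holds for $n=2$.

Let $n\geq4$, and let $r_j$ be the residue of $f_n(\zeta_1,\theta_2,\dots,\theta_n)$ at $\zeta_1=\theta_j+i\pi$. The matrix elements of $\mathbb F-\mathbb K$ with respect to its first factor are generators of rotations. Since $f_{n-2}$ is invariant, $\sum_s(\mathbb F-\mathbb K)_{0s}$ annihilates $\one\otimes f_{n-2}$. So \eqref{eq:R} and \eqref{eq:res} give
\[
 \|r_2\|\leq C\max_{s,s'\geq3}\Big(\Big|\frac1{\theta_{2s}}-\frac1{\theta_{2s'}}\Big|+\frac1{|\theta_{2s}\theta_{2s'}|}\Big)\|f_{n-2}\|\leq C\,w\big(\theta_2;\{\theta_3,\dots,\theta_n\}\big)\|f_{n-2}\| .
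\]
By the induction hypothesis, this is at most $C\rho_{n-1}(\theta_2,\dots,\theta_n)$. By S-symmetry and unitarity, the same bound holds for every $r_j$.

Since $G_n$ has degree at most $n-3$ in its first variable, Lagrange's formula reads
\[
 G_n(\btheta)=\sum_{j=2}^{n-1}G_n(\theta_j+i\pi,\theta_2,\dots,\theta_n)\prod_{s\neq1,j,n}\frac{\theta_{1s}-i\pi}{\theta_{js}} .
\]
The pole of $\phi$ at $i\pi$ is simple, so by \eqref{eq:o3ff},
\[
 \|G_n(\theta_j+i\pi,\theta_2,\dots,\theta_n)\|\asymp\|r_j\|\prod_{s\neq1,j}\jb{\theta_{js}}\prod_{2\leq s<s'}\jb{\theta_{ss'}} .
\]
Combining the last two formulas completes the induction:
\[
 \|f_n(\btheta)\|\leq C\sum_{j=2}^{n-1}\frac{\jb{\theta_{jn}}}{\jb{\theta_{1j}}\jb{\theta_{1n}}}\|r_j\|\leq C\rho_n(\btheta).
\]

Thus \eqref{eq:Gbound} holds at separated points. Any $\bzeta$ with bounded imaginary part lies at bounded distance from a real unit cube of separated points. A polynomial of bounded degree is controlled at $\bzeta$ by its supremum on that cube. Since the right-hand side of \eqref{eq:Gbound} is a weight, the bound holds in general.
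\end{proof}

\begin{thm}[QEI for the $O(3)$ model]\label{thm:o3}
In the $O(3)$-nonlinear sigma model, $T^{00}(g^2)$ is bounded below on $\D_N$ for every $g$ and every $N$.
\end{thm}

\begin{proof}
The S-function is regular. From \eqref{eq:o3ff} and the normalization,
\[
 \hat F(\theta+i\pi)=\frac{\pi^2\ch^2\frac\theta2}{\theta^2+\pi^2}\,\one ,
\]
so $B(Q)=o(Q^2)$. In a narrow strip around $\R$, both $\phi(\zeta)$ and $\phi(\zeta+i\pi)\th\zeta$ are analytic and $O(\jb{\Re\zeta}^{-1})$. Also, $\phi(0)=0$. Hence (F3) holds. For $n\geq4$, Lemma~\ref{lem:o3} shows that $Df_n=O(\rho_n)$ at the arguments occurring in $F_{k,l}$. As $|q.q|\leq Ce^d$, Theorem~\ref{thm:many}(b) applies.
\end{proof}

\section{Conclusion and outlook}\label{sec:concl}

At one-particle level, the validity of a QEI is now characterized completely, and it does not depend on the averaging function. At higher particle numbers the same growth rate $e^d$ is critical. The canonical tensors of the sinh-Gordon and $O(3)$ models both satisfy our sufficient condition. Two questions are not answered here.

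\paragraph{What happens at the critical rate for $N\geq2$?}
Theorem~\ref{thm:many} fixes the exponent, but it is not an equivalence. It does not decide the cases between \eqref{eq:nec} and \eqref{eq:suff}. Both outcomes occur at the critical rate, as Remark~\ref{rem:Ndep} and Theorem~\ref{thm:shg} show. The proof of the latter suggests that an exact criterion would involve the operator norm of limits such as \eqref{eq:cluster}. Note also that Theorem~\ref{thm:shg} gives uniqueness only within the family $T_P$. Improvement terms built from other local fields are not classified.

\paragraph{How does the bound depend on $N$?}
We have not tracked this dependence. By Remark~\ref{rem:Ndep}, a bound uniform in $N$ cannot follow from the hypotheses of Theorem~\ref{thm:many}(b) alone.

\appendix

\section{Separating the kinematic poles}\label{app:poles}

\begin{proof}[Proof of Lemma~\ref{lem:poles}]
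We narrow the tube finitely many times without further mention.

\emph{Division.} Let $L$ be one of the functions
\[
 e^{-\max_s\Re\zeta_s}\,q^+,\qquad e^{\min_s\Re\zeta_s}\,q^-,\qquad\th(\zeta_s-\zeta_{s'}).
\]
If $W$ is analytic and $LW=O(\rho)$ on a tube of width $\delta$, for some weight $\rho$, then $W=O(\rho)$ on the tube of width $\delta/2$. To prove this in the first case, shift a variable $\zeta_s$ of largest real part by $\tau\in\mathbb C$. Then $q^+=\pm me^{\zeta_s}(e^\tau-y)$, with $y$ independent of $\tau$. The circles $|\tau|=\delta/8$ and $|\tau|=\delta/4$ have disjoint images under the exponential function. So on at least one of them, $|L|$ is bounded below by a positive constant independent of $\bzeta$. The maximum principle gives the claim. The other two cases are treated in the same way.

\emph{The function $\Phi$.} Symmetry and conservation give $(q^0)^2F^{00}=(q^1)^2F^{11}$. Hence
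\[
 \Phi=F^{00}/(q^1)^2=F^{11}/(q^0)^2,
\]
and $D\Phi$ is analytic outside $\{q^+=q^-=0\}$. In the variables $x_s=e^{\zeta_s}$, the set $\{q^+=0\}$ lies in a hyperplane. For $n\geq3$, the rational function $q^-$ does not vanish identically on this hyperplane, since it has a pole there along $x_1=0$. So the exceptional set has codimension two, and $D\Phi$ extends analytically by Riemann's second extension theorem. Division by $q^+$ and $q^-$ turns \eqref{eq:suff} into $D\Phi=O(\rho)$. Moreover, $q^1$ does not vanish identically on a set $\{\theta_i=\theta_{i'}=\eta_j\}$ or $\{\theta_i=\eta_j=\eta_{j'}\}$. Thus $D\Phi$ inherits the vanishing property in (F3).

\emph{Partial fractions.} Let $\mathcal P$ be a set of pairs $(i,j)$, and $D_{\mathcal P}=\prod_{(i,j)\in\mathcal P}\th(\theta_i-\eta_j)$. Say that a function $\Phi$ has \emph{type} $\mathcal P$ if $D_{\mathcal P}\Phi$ is analytic and $O(\rho)$ on a tube, and vanishes wherever two factors of $D_{\mathcal P}$ with a common variable vanish. We claim that any such function is a sum of terms $h_\Con\prod_{(i,j)\in\Con}(\theta_i-\eta_j)^{-1}$ over contractions $\Con\subset\mathcal P$, with $h_\Con$ analytic and $O(\rho)$.

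We use induction on $|\mathcal P|$, the empty case being trivial. Choose an index $i$ occurring in $\mathcal P$. Let $\gamma$ be the boundary of the strip $|\Im\tau|<\delta/2$, and restrict $\bzeta$ to the tube of width $\delta/4$. The residue theorem gives the following identity of meromorphic functions:
\[
 \Phi=\frac1{2\pi i}\int_\gamma d\tau\,\frac{e^{-(\tau-\theta_i)^2}}{\tau-\theta_i}\,\Phi|_{\theta_i=\tau}+\sum_{j:\,(i,j)\in\mathcal P}\frac{e^{-(\theta_i-\eta_j)^2}R_j}{\theta_i-\eta_j},\qquad R_j=\operatorname*{res}_{\theta_i=\eta_j}\Phi .
\]
On $\gamma$, the factors $\th(\tau-\eta_j)$ are bounded away from zero, and the Gaussian absorbs the variation of $\rho$. So the integral has the type obtained from $\mathcal P$ by deleting the pairs that involve $\theta_i$.

Let $\mathcal P'$ arise from $\mathcal P$ by deleting the pairs that involve $\theta_i$ or $\eta_j$. Then $D_{\mathcal P'}R_j$ equals $(D_{\mathcal P}\Phi)|_{\theta_i=\eta_j}$, divided by the factors $\th(\eta_j-\eta_{j'})$ and $\th(\theta_{i'}-\eta_j)$ for the other pairs $(i,j'),(i',j)\in\mathcal P$. These factors vanish on distinct hyperplanes, and by assumption the numerator vanishes on each of them. So the quotient is analytic, and by division it is $O(\rho|_{\theta_i=\eta_j})$. It inherits the vanishing property for $\mathcal P'$ by continuity, because $\eta_j$ does not occur in $D_{\mathcal P'}$. Therefore $e^{-(\theta_i-\eta_j)^2}R_j$ has type $\mathcal P'$, and the induction is complete.

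Our $\Phi$ has type $\{(i,j):m_i=m_j'\}$. Taking boundary values gives \eqref{eq:poles}, and Cauchy's estimates bound the derivatives of the $h_\Con$. Finally, split each $(\theta_i-\eta_j+i0)^{-1}$ by a smooth cutoff into a part supported in $|\theta_i-\eta_j|\leq1$ and a smooth part that is bounded with all its derivatives. Absorbing the smooth parts into the coefficients of smaller contractions yields the support property.
\end{proof}

\end{document}
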